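\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\c}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\git}{/\!/}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hol}{\operatorname{hol}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Reconstruction from the transverse momentum map}
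\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex (for instance, compact) Hamiltonian $G$-space, with $G$ any compact connected Lie group, is determined by its transverse momentum map, its principal isotropy group and a torus-valued holonomy along the generic symplectic leaves of the orbit space. No assumption is made on the dimension of the reduced spaces, so this is a version of Delzant's conjecture in arbitrary complexity. In particular, compact simply connected Hamiltonian $G$-spaces are determined up to finitely many possibilities by the first two invariants, and those with connected isotropy groups are determined by the transverse momentum map alone. The main tools are the geometry in codimension one of the complexified local model and a Poincar\'e lemma on the singular orbit space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
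Let $G$ be a compact connected Lie group. The momentum map $J:(S,\omega)\to\g^*$ of a Hamiltonian $G$-space induces a map of orbit spaces:
\[ \uJ:\uS:=S/G\to \g^*/G=\t^*_+, \]
the \textbf{transverse momentum map}. Its structure was described by Mol \cite{Mo}: $\uS$ is a Poisson differentiable space with a canonical stratification by regular Poisson manifolds, and on each stratum the symplectic leaves are the components of the fibers of $\uJ$. This paper is about the converse question. How much of the Hamiltonian $G$-space can be recovered from $\uJ$?

For multiplicity free spaces, whose reduced spaces are points, the answer is given by Delzant's conjecture, proved by Delzant \cite{De} for tori and by Knop \cite{Kn11} and Losev \cite{Lo3} in general. A compact such space is determined by the image of $\uJ$ and its principal isotropy group. Beyond this, there are classifications in complexity one, for torus actions \cite{KT} and for actions of $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ on six-manifolds \cite{Ch}. We answer the question for every $G$, with no restriction on the reduced spaces.

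Our main result is Theorem \ref{main}. It applies to convex Hamiltonian $G$-spaces, which include all connected ones with proper momentum map. By an \textbf{isomorphism of transverse momentum maps} we mean a Poisson diffeomorphism $\phi:\uS\to\uS'$ such that $\uJ'\circ\phi=\uJ$. The theorem says that for such $\phi$ the following are equivalent:
\begin{itemize}
\item $\phi$ lifts to an isomorphism of Hamiltonian $G$-spaces $S\to S'$,
\item $\phi$ lifts over the principal (open and dense) stratum of $\uS$,
\item the principal isotropy groups agree and a certain homomorphism
\[ \hol_\xi(\phi):H_1(B_\xi;\Z)\to A \]
vanishes for generic $\xi$. Here $B_\xi$ is the principal stratum of the reduced space at $\xi$ and $A$ is a torus.
\end{itemize}
Over the principal stratum a Hamiltonian $G$-space is nothing more than a free Hamiltonian torus action. So, once the transverse momentum map is given, the singular and non-abelian part of the action carries no further information. In particular, the isotropy groups and the symplectic normal representations at all points are determined.

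Our second result, Corollary \ref{complete}, draws consequences for compact spaces:
\begin{itemize}
\item among those with $H_1(S;\Z)=0$ and connected isotropy groups, the transverse momentum map is a complete invariant;
\item if $b_1(S)=0$, then only finitely many isomorphism classes have the same transverse momentum map and principal isotropy group as $S$.
\end{itemize}
A local form of the main theorem holds for proper symplectic groupoids with connected isotropy groups (Corollary \ref{groupoid}).

\begin{Ex}
For multiplicity free spaces each $B_\xi$ is a point and there is no holonomy. In this case the theorem is weaker than that of Knop and Losev, who show that the smooth structure on $\uS$ is itself determined by the momentum polytope and the principal isotropy group. We do not reprove their local theorem, but use it along the strata of codimension one.
\end{Ex}

\begin{Ex}
The holonomy cannot be omitted. Let $\zeta=e^{2\pi i/5}$ and put $S_k=(T^*\mathbb{S}^1\times\mathbb{S}^2)/\Z_5$, where the generator rotates $\mathbb{S}^1$ by $\zeta^k$ and $\mathbb{S}^2$ by $\zeta$. The Hamiltonian $\mathbb{S}^1$-spaces $S_1$ and $S_2$ have trivial principal isotropy groups and the same transverse momentum map $\R\times\mathbb{S}^2/\Z_5\to\R$. They are not isomorphic: the isotropy weights at the poles are $\pm1$ modulo $5$ for $S_1$, and $\pm2$ for $S_2$.
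\end{Ex}

For torus actions, Haefliger and Salem \cite{HS} classify cohomologically the spaces over a given orbit space that are assumed to be locally isomorphic. Here the main difficulty is to prove that $S$ and $S'$ are locally isomorphic in the first place. We follow Knop \cite{Kn97,Kn11} in complexifying the local model to a cotangent bundle and in globalizing by means of a sheaf of automorphisms governed by roots, and we rely on the results of Knop and Losev on the invariant momentum map of such a bundle. The comparison of two spaces through a torus bundle on a ramified cover is in the spirit of \cite{Kn96,DG}. The reduction of a lifting problem to a graded one by rescaling comes from Schwarz \cite{Sc14}. We do not address which maps occur as transverse momentum maps.\\

\textbf{\underline{Brief outline:}} In Part 1 we prove the main theorem for isomorphisms between local models that respect the gradings (Theorem \ref{homog}). In Part 2 we determine the automorphisms of a Hamiltonian $G$-space over its orbit space and prove a Poincar\'e lemma on the orbit space (Theorem \ref{poincare}). With these we remove the homogeneity assumption and pass from local to global.\\

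\textbf{\underline{Conventions:}} We abbreviate $\psi:=\uJ$. Smooth functions on $\uS$ are identified with invariant smooth functions on $S$, and $v_f$ denotes the Hamiltonian vector field of $f$, on $S$ as well as on $\uS$. A \textbf{lift} of $\phi$ is an isomorphism of Hamiltonian $G$-spaces that induces $\phi$. Primed symbols refer to $S'$. A character $\alpha$ of a torus takes the value $e^{2\pi i\lambda(\alpha)}$ at $\exp(\lambda)$.

\section{The homogeneous lifting theorem}
The aim of this part is to prove the following. Models and their dilations are recalled in Subsection \ref{models}.

\begin{thm}\label{homog}
Let $S$ and $S'$ be models and let $\phi:\uS\to\uS'$ be an isomorphism of transverse momentum maps that commutes with the dilations. If $\phi$ lifts over the principal stratum, then it has a lift that commutes with the dilations.
\end{thm}

After the background in Section \ref{background}, we compare the complexifications of $S$ and $S'$. We do so generically in Section \ref{generic} and in codimension one in Section \ref{codimone}. In Section \ref{homogproof} we show that this suffices.

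\subsection{Background on Hamiltonian $G$-spaces}\label{background}
\subsubsection{Convexity and the principal stratum}
A Hamiltonian $G$-space is \textbf{convex} if $\psi$ has connected fibers and is an open map onto a convex set $P$. Then $P$ is locally polyhedral. Connected spaces with proper momentum map are convex, and in any Hamiltonian $G$-space each orbit has arbitrarily small convex invariant neighbourhoods \cite{Kn02}.

Let $S$ be convex. Write $\a$ for the affine span of $P$, $r$ for its dimension and $P^\circ$ for the interior of $P$ in $\a$. All points of $P^\circ$ have the same stabilizer $L\subset G$. By \cite{LMTW}, $J^{-1}(P^\circ)$ is a symplectic submanifold on which $[L,L]$ acts trivially. The kernel $L_0\subset L$ of the $L$-action on it is the \textbf{principal isotropy group}. The quotient $A:=L/L_0$ is a torus, and $\Lie(A)$ is the space of affine functions on $\a$ modulo constants.

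Let $Y\subset J^{-1}(P^\circ)$ be the open subset where $A$ acts freely. Then $G\cdot Y=G\times_LY$ is dense in $S$ and $B:=Y/A$ is the \textbf{principal stratum} of the canonical Hamiltonian stratification \cite[\S2.3]{Mo}. The points of principal orbit type are those near which $\uS$ is a manifold, and $B$ consists of those that lie over $P^\circ$. So, $B$ is preserved by isomorphisms of transverse momentum maps.

The map $\psi:B\to P^\circ$ is a surjective submersion. Its fiber $B_\xi$ is the open stratum of the reduced space $\psi^{-1}(\xi)$. (Over $P^\circ$ the weights of each isotropy group in $A$ span positively, so free points are dense in each level set.) It is a symplectic leaf, and by \cite{SL} and \cite[\S2.3]{Mo}:
\begin{equation}\label{conn}
\text{if $U\subset\uS$ is open and $U\cap\psi^{-1}(\xi)$ is connected, then $U\cap B_\xi$ is connected.}
\end{equation}
For $h\in C^\infty(P^\circ)$ we denote by $e^h$ the time-one flow of $h\circ\psi$ on $G\cdot Y$. On $Y$ it is given by $y\mapsto\exp(dh_{J(y)})\cdot y$.

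\subsubsection{The holonomy}
Let $\phi:\uS\to\uS'$ be an isomorphism of transverse momentum maps. We use it to identify $\uS$ with $\uS'$. Assume that $L_0=L_0'$, and consider the principal $A$-bundle of isomorphisms between the fibers of $Y$ and $Y'$:
\[ I:=(Y\times_BY')/A\to B. \]
For $f\in C^\infty(B)$ the vector field $(v_f,v_f)$ descends to $I$. If $v_f$ vanishes at a point of $B$, then there $df$ is the pull-back of a covector on $\a$, so $(v_f,v_f)$ is tangent to the diagonal $A$-action. Hence these vector fields define a connection on $I$ along the leaves $B_\xi$. It is flat, by the Jacobi identity. Its holonomy is the homomorphism:
\[ \hol_\xi(\phi):H_1(B_\xi;\Z)\to A. \]
It is additive under composition of isomorphisms.

\begin{lemma}\label{hollemma}
The map $\phi$ lifts over $B$ if and only if $L_0=L_0'$ and $\hol_\xi(\phi)$ vanishes for $\xi$ in a dense subset of $P^\circ$. Any two lifts over $B$ differ by some $e^h$.
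\end{lemma}
\begin{proof}
Sections of $I$ are $A$-equivariant diffeomorphisms $\Phi:Y\to Y'$ over $B$. Such a section is parallel if and only if it maps $v_f$ to $v_f$ for all $f$. This holds if $\Phi$ is symplectic, which gives the forward implication.

Conversely, loops in $B_\xi$ persist in nearby leaves, so all holonomies vanish. Parallel transport from local sections of $\psi$ shows that the parallel sections over the leaves form a smooth principal $A$-bundle over the convex set $P^\circ$. A section of this bundle gives a parallel $\Phi$. The closed form $\Phi^*\omega'-\omega$ is annihilated by the $v_f$, which span $\ker dJ$. So it is the pull-back of a closed, hence exact, form on $P^\circ$. Multiplying $\Phi$ by $\exp\circ\,\theta$, for a one-form $\theta:P^\circ\to\Lie(A)$, changes this form by $\pm d\theta$. Thus $\Phi$ can be made symplectic, and is then unique up to some $e^h$. Its $G$-equivariant extension is a lift.
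\end{proof}

\subsubsection{The local model}\label{models}
Near $p\in\uS$, the cross-section theorem allows us to replace $G$ by the stabilizer of $\psi(p)$, which is connected, and $\psi$ by $\psi-\psi(p)$. This does not affect the orbit space, $L$, $L_0$ or the lifts. By the Marle--Guillemin--Sternberg normal form (see \cite[\S1.3]{Mo}), $S$ is then isomorphic near $p$ to a \textbf{model}:
\[ (T^*G\times V)\git H=G\times_HW,\qquad W=\h^0\oplus V,\qquad J[g,\beta,z]=g\cdot(\beta+J_V(z)). \]
Here $H\subset G$ is a closed subgroup, $V$ is a unitary $H$-representation with quadratic momentum map $J_V$, and $\h^*$ is identified with the orthogonal complement of $\h^0$ in $\g^*$. The point $p$ becomes the origin of $W/H$. The \textbf{dilations} $\delta_t[g,\beta,z]=[g,t^2\beta,tz]$ multiply $\omega$ and $J$ by $t^2$. We denote their generator by $E$ and grade polynomials by their weight under $\delta_t$.

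The function $|z|^2$ generates a circle action that commutes with $G$, and $(J,|z|^2)$ is proper. Convexity for $G\times\mathbb{S}^1$ implies that the model is convex, that $P$ is a rational polyhedral cone and that:
\begin{equation}\label{interval}
\text{the sets $\{\psi=\xi,\ |z|^2\in\text{a given interval}\}\subset\uS$ are connected.}
\end{equation}
By \cite[\S2.2, \S2.4]{Mo}, the stratum of the canonical Hamiltonian stratification through the origin is $\Sigma=(\h^0)^G\oplus V^H$, and the symplectic leaf through the origin is $V^H$. All other strata have larger dimension, and no leaf has larger dimension than the $B_\xi$.

\subsubsection{The complexified model}
The complexification $X=G^\C\times_{H^\C}W^\C$ of a model $S$ is the cotangent bundle of the smooth affine variety $G^\C\times_{H^\C}V$ \cite[\S3]{Kn11}, and $S$ is a connected component of its real locus. Let $\mu$ be its momentum map and let:
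\[ \pi:X\to Q:=X\git G^\C=W^\C\git H^\C \]
be the quotient map. Let $\a_{\rm reg}\subset\a^\C$ be the set of points with stabilizer $L^\C$, and let $Y^\C$ be the component of $\mu^{-1}(\a_{\rm reg})$ that contains $Y$. It is a smooth Hamiltonian $A^\C$-variety. Finally, let $N_\Gamma$ be the stabilizer of $Y^\C$ in the normalizer of $L^\C$, and put $\Gamma:=N_\Gamma/L^\C$. This finite group acts on $\a$ and on $A$.

\begin{thm}[Knop, Losev]\label{KL}
The group $\Gamma$ acts on $\a$ as a reflection group, and there is a morphism $c:Q\to\c:=\a^\C/\Gamma$ that is induced by $\mu$ on $Y^\C$ and has the following properties.
\begin{itemize}
\item[a)] $c^*\C[\c]$ is the Poisson center of $\C[Q]$.
\item[b)] Over a dense open subset of $\c$ we have $X=G^\C\times_{N_\Gamma}Y^\C$.
\item[c)] $c$ is flat and surjective, and its scheme-theoretic fibers are normal and irreducible.
\end{itemize}
\end{thm}
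See \cite{Kn90}, \cite[Theorem 1.2.7]{Lo1} and \cite[Theorems 1.1 and 1.4, \S2.3]{Lo2}. Losev's hypotheses hold because cotangent bundles of smooth affine varieties are conical and untwisted, in the terminology of \cite{Lo2}.

We write $c=(c_1,\dots,c_r)$ in terms of real basic invariants of $\Gamma$. By part $c$, the variety
\[ \tQ:=Q\times_\c\a^\C \]
is a normal irreducible cone. The pre-image in $Q$ (resp. $\tQ$) of an irreducible hypersurface in $\c$ (resp. $\a^\C$) is a prime divisor, cut out by the equation of that hypersurface.

Since $P\to\c$ is injective, $P$ lies in a chamber of $\Gamma$. Let $\Delta$ be the set of \textbf{simple roots}: the primitive characters of $A$ that are normal to the walls of this chamber and point into it. They are linearly independent. The corresponding reflections $s_\alpha$ generate $\Gamma$, and each reflection is conjugate to one of them. The subgroup $\ker\alpha\subset A^\C$ is connected and is fixed pointwise by $s_\alpha$. We let $D_\alpha\subset Q$ be the divisor over the wall of $\alpha$.

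\subsection{The generic fibers}\label{generic}
For the rest of this part, let $\phi$ be as in Theorem \ref{homog}. Homogeneous smooth functions are polynomial, so $\phi$ induces a real graded Poisson isomorphism, by which we identify $Q$ with $Q'$. Then $\a$, $L$ and $A$ are the same for $S$ and $S'$. So are $\Gamma$ and $c$, because by Theorem \ref{KL}$a$ the $\Gamma$-invariants are the polynomial Casimirs, viewed as functions on $P$.

A \textbf{weak lift} over $U$ (\'etale over $Q$, or analytically open in $Q$) is a $G^\C$-equivariant isomorphism $U\times_QX\to U\times_QX'$ over $U$ that preserves the momentum maps. It need not be symplectic.

Choose a $\Gamma$-stable dense Zariski open $\a_0\subset\a_{\rm reg}$ on which $\Gamma$ acts freely, over which Theorem \ref{KL}$b$ holds for $X$ and $X'$, and which consists of regular values of the momentum maps of $Y^\C$ and $Y'^\C$. Over $\xi\in\a_0$ the group $A^\C$ acts locally freely. So, all $G^\C$-orbits over $Q_\xi:=c^{-1}(\xi)$ are closed and $Q_\xi$ is a symplectic orbifold. Its smooth locus $F_\xi$ is the locus where the action is free, and has complement of codimension at least two.

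The $F_\xi$ form an open subset $\tQ_0\subset\tQ$, over which $Y^\C$ and $Y'^\C$ are principal $A^\C$-bundles. Let $I^\C\to\tQ_0$ be the bundle of isomorphisms between them. It complexifies $I$, together with its flat connection along the fibers. The group $\Gamma$ acts on it, and its $\Gamma$-invariant sections are the weak lifts over $\tQ_0/\Gamma$. After shrinking $\a_0$ we may assume that $\tQ_0\to\a_0$ is topologically locally trivial \cite{Ve}.

\begin{lemma}\label{genericlemma}
For all $\xi\in\a_0$ we have $b_1(F_\xi)=0$. After shrinking $\a_0$, the bundle $I^\C$ is algebraically trivial.
\end{lemma}
\begin{proof}
Fix a rational point $\xi\in P^\circ\cap\a_0$. We first compare $F_\xi$ with the real leaf $B_\xi$.

Let $\cO_\xi$ be the coadjoint orbit of $\xi$. We have $\psi^{-1}(\xi)=m^{-1}(0)/H$, where:
\[ m:M:=\cO_\xi\times V\to\h^*,\qquad m(\beta,z)=J_V(z)-\beta\vert_\h. \]
Identify $\cO_\xi$ with $G^\C/R$, where $R$ is the parabolic subgroup with Levi factor $L^\C$ for which $m$ is the momentum map of a K\"ahler form on $M$. The projections $G^\C/L^\C\to G^\C/R$ and $V^\C=V\oplus V^*\to V$ make $\cO_\xi^\C\times V^\C$ into an affine bundle over $M$, modelled on $T^*M$. The real points form a smooth section of it. The complexification $m^\C$ of $m$ is affine on the fibers, with linear part dual to the infinitesimal action.

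Let $Z\subset m^{-1}(0)$ be the pre-image of $B_\xi$. The stabilizers $H_x$ of points $x\in Z$ are principal, so they act trivially on the symplectic normal spaces. By the Kempf--Ness theorem and the holomorphic slice theorem \cite{KN,Sj}, the set $M_0:=H^\C\cdot Z$ is Zariski open in $M$ and is a fiber bundle over $B_\xi$ with fibers $H^\C/H_x^\C$. Therefore, the part $N_0$ of $\{m^\C=0\}$ over $M_0$ is an affine bundle over $M_0$. The stabilizers act trivially on its fibers, since these are modelled on the duals of the symplectic normal spaces and contain real points. Now $\{m^\C=0\}=W^\C\cap\mu^{-1}(\cO^\C_\xi)$, and $N_0$ is connected. So, $N_0/H^\C$ is a Zariski open subset of $F_\xi$, and it is an affine bundle over $B_\xi$ having $B_\xi\subset F_\xi$ as a section. We conclude that:
\begin{equation}\label{pi1}
F_\xi\text{ is unirational and }\pi_1(B_\xi)\to\pi_1(F_\xi)\text{ is surjective.}
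\end{equation}

Next, all units on any fiber $F_\eta$, $\eta\in\a_0$, are constant. Indeed, they extend to the normal variety $Q_\eta$. By flatness, $\C[Q_\eta]$ is filtered with associated graded algebra $\C[c^{-1}(0)]$, which is a domain, so units have degree zero.

Let $F$ be a smooth variety with a smooth projective normal crossings compactification $\overline F$ such that $b_1(\overline F)=0$. Comparing the localization sequences for $\mathrm{Pic}$ and for cohomology gives:
\[ H^1(F;\Z)\cong\cO(F)^\times/\C^\times,\qquad \mathrm{Pic}(F)\hookrightarrow H^2(F;\Z). \]
By (\ref{pi1}) this applies to $F_\xi$, so $b_1(F_\xi)=0$. By local triviality $b_1(F_\eta)=0$ for all $\eta\in\a_0$, and so it applies to every $F_\eta$.

Consider the line bundle associated with $I^\C$ and a character of $A$. By (\ref{pi1}) and Lemma \ref{hollemma} its flat connection on $F_\xi$ has trivial holonomy. Thus its Chern class vanishes on $F_\xi$, hence on every $F_\eta$, and it is algebraically trivial on every $F_\eta$. The geometric generic fiber is isomorphic, as an abstract scheme with a line bundle, to a very general closed fiber. So the line bundle is trivial on it, and its units are constant. By Hilbert's Theorem 90 the line bundle is trivial on the generic fiber, hence over a dense open subset of $\a_0$.
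\end{proof}

\subsection{Lifts in codimension one}\label{codimone}
Let $Q^\circ\subset Q$ be the open set of points that have an \'etale neighbourhood over which a weak lift exists, and let $\tQ^\circ\subset\tQ$ be its pre-image. It contains $\tQ_0$.

\begin{lemma}\label{divisors}
The complement of $Q^\circ$ has codimension at least two. Moreover, if $D\subset Q$ is the pre-image of an irreducible hypersurface in $\c$, then the Poisson bracket has rank $2k:=\dim Q-r$ at a general point of $D$.
\end{lemma}
\begin{proof}
Every divisor that misses $\tQ_0/\Gamma$ is such a $D$. A weak lift and its inverse are given by finitely many covariants, subject to finitely many polynomial equations. So, by Artin approximation \cite{Ar} it is enough to find a formal weak lift at one point of $D$.

The closures of the Luna strata of $Q$ are the Zariski closures of the orbit type strata of $W/H$ \cite[Proposition 5.8]{Sc80}. Since $\phi$ preserves the principal orbit type, there are two cases.

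\emph{Case 1: a general point of $D$ is in the principal Luna stratum for both $X$ and $X'$.} Put $K=L_0^\C$ and $G_1=N_{G^\C}(K)/K$. The fibers of $\pi$ over the principal Luna stratum are single orbits. The $K$-fixed points over it form a principal $G_1$-bundle $X_1$, from which $X$ is induced \cite{LR}. The variety $X_1$ is symplectic, and $\mu$ restricts to a momentum map $X_1\to\g_1^*=(\mathfrak{k}^0)^K$. This is a submersion, as the action is free. The non-regular elements of $\g_1^*$ have codimension at least three. So, over a general point $b\in D$ both $\mu$ and $\mu'$ take values in the regular set $\g^*_{1,\rm reg}$. The symplectic leaves of $X_1/G_1$ correspond to coadjoint orbits, so the bracket has its generic rank at $b$.

Choose holomorphic sections $s$ of $X_1$ and $s'$ of $X_1'$ near $b$. The two maps to $\g_1^*\git G_1$ induced by $\mu$ and $\mu'$ agree on the Zariski dense set $B$, because $Y\subset X_1$ and $Y'\subset X_1'$. Hence they agree everywhere. After translating $s'$ by an element of $G_1$, the maps $\mu s$ and $\mu's'$ have the same image in $\g_1^*\git G_1^0$, where $G_1^0$ is the identity component. By Kostant \cite{Ko}, the map
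\[ G_1^0\times\g^*_{1,\rm reg}\to\g^*_{1,\rm reg}\times_{\g_1^*\git G_1^0}\g^*_{1,\rm reg} \]
is a surjective submersion. So we can modify $s'$ by a holomorphic map into $G_1^0$ to arrange that $\mu s=\mu's'$. Then $g\cdot s\mapsto g\cdot s'$ is a weak lift near $b$.

\emph{Case 2: $D$ contains a codimension one stratum of $\uS$.} Choose a real point $b\in D$ that lies on a codimension one stratum of the canonical Hamiltonian stratification for both $S$ and $S'$. This stratum has dimension $r+2k-1$. On it, $\psi$ has rank at most $r$, and the components of its fibers are symplectic leaves, of even dimension at most $2k$. So they have dimension $2k$, which proves the claim about the rank.

It follows that the models at $b$ are products $M\times\R^{2k}$ and $M'\times\R^{2k}$, where $M$ and $M'$ are multiplicity free and the action on $\R^{2k}$ is trivial. Now $M$ and $M'$ have the same momentum cone and principal isotropy group. By the local Delzant theorem of Knop and Losev \cite[Theorem 2.4]{Kn11}, convex multiplicity free spaces with this property are isomorphic locally over the momentum image. So we may assume that $M=M'$. As $\psi$ is injective on $\underline M$, near $b$ we have $\phi(q,w)=(q,\phi_q(w))$. Then $(x,w)\mapsto(x,\phi_{[x]}(w))$ is an equivariant diffeomorphism that covers $\phi$ and preserves $J$. Its Taylor series along the orbit is a formal weak lift at $b$.
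\end{proof}

The next lemma concerns \textbf{weak automorphisms}: weak lifts for $X=X'$ and $\phi=\mathrm{id}$.

\begin{lemma}\label{weakaut}\leavevmode
\begin{itemize}
\item[a)] A weak automorphism over an \'etale $U\to Q$ acts on $Y^\C$ through a regular map $u:U\times_Q\tQ\to A^\C$.
\item[b)] Let $\tb\in\tQ$ lie over $b\in Q$ and let $u$ be a germ at $\tb$ of holomorphic maps into $A^\C$. Suppose that the stabilizer of $\tb$ in $\Gamma$ is trivial, or else that it is $\langle s_\alpha\rangle$, that $u$ is $s_\alpha$-equivariant and that $u(\tb)\in\ker\alpha$. Then $u$ is induced by a holomorphic weak automorphism near $b$.
\end{itemize}
\end{lemma}
\begin{proof}
In part $a$, the map $u$ is a priori rational. The automorphism acts linearly on the finite $\cO(U)$-module of covariants with values in any $G^\C$-module $N$. Evaluation on $Y^\C$ identifies the generic fiber of this module with $N^{L_0}$, and the action with that of $u$. Every character $\chi$ of $A$ occurs in some $N^{L_0}$. So $\chi(u)$ is integral over $\cO(U)$, and hence regular on the normal variety $U\times_Q\tQ$.

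In part $b$ we can write $u=\exp\nu$, with $\nu$ equivariant for the stabilizer of $\tb$. Extend $\nu$ to a $\Gamma$-equivariant map near the orbit of $\tb$. The equivariant polynomial maps $\a\to\Lie(A)$ are generated over the invariants by the differentials $dc_i$ \cite{So}. Hence $\nu=\sum f_i\,dc_i$, with $f_i$ holomorphic near $b$. The vector field $\sum f_iv_{c_i}$ on $X$ is invariant, is tangent to the fibers of $\pi$ and of $\mu$, and acts on $Y^\C$ as $\nu$. Along each trajectory, the generators of any module of covariants satisfy a linear differential equation with constant coefficients. So the vector field is complete, and its time-one flow is as required.
\end{proof}

By part $a$, the bundle $I^\C$ extends canonically to $\tQ^\circ$, with the local weak lifts as local trivializations. The divisors of $\tQ$ outside $\tQ_0$ are principal. So, by Lemma \ref{genericlemma}, \emph{$I^\C$ has a section over $\tQ^\circ$}. Since $\tQ$ is a normal cone and $\tQ\setminus\tQ^\circ$ has codimension at least two, \emph{this section is unique up to a constant in $A^\C$}. The group $\Gamma$, the dilations and complex conjugation all act on the set of these sections.

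\subsection{The proof}\label{homogproof}
For each $\alpha\in\Delta$ fix a point $\tb_\alpha\in\tQ^\circ$ with stabilizer $\langle s_\alpha\rangle$. Call a section of $I^\C$ over $\tQ^\circ$ \textbf{$\alpha$-regular} if near $\tb_\alpha$ it is induced by a holomorphic weak lift. Such a section is $s_\alpha$-invariant. By Lemma \ref{weakaut}$b$ it remains $\alpha$-regular when multiplied by a constant in $\ker\alpha$.

\begin{lemma}\label{hartogs}
Let $\Phi:X\dashrightarrow X'$ be the birational map defined by a $\Gamma$-invariant section. Suppose that for each $\alpha\in\Delta$ both $\Phi$ and $\Phi^{-1}$ are regular over some point of $D_\alpha$. Then $\Phi$ is an isomorphism. In particular, this holds for a section that is $\alpha$-regular for all $\alpha$.
\end{lemma}
\begin{proof}
Any divisor of $Q$ other than the $D_\alpha$ contains a point of $Q^\circ$ over which $\Gamma$ acts freely on $\tQ$. By Lemma \ref{weakaut}$b$, $\Phi$ is regular over that point. So, the image in $Q$ of the polar locus of $\Phi$ is a closed set that contains no divisor.

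Since $X$ is smooth and $X'$ is affine, the polar locus is a $G^\C$-stable hypersurface, if it is non-empty. It then corresponds to the zero set of a semi-invariant $f$ of $H^\C$ on $W^\C$. Characters of $H$ are unitary, so the conjugate polynomial $\bar f$ has the inverse character and $f\bar f$ is invariant. Its zero set in $Q$ is a divisor, and is the union of the image of the polar locus and its conjugate. So that image contains a divisor, which is a contradiction. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Let $\sigma$ be a section of $I^\C$ over $\tQ^\circ$ that passes through a point of the real bundle $I$. By uniqueness, $\sigma$ is real. The dilations multiply $\sigma$ by a cocharacter of $A^\C$ that maps $\R^\times$ into the compact group $A$. This cocharacter is trivial, so $\sigma$ is dilation invariant.

For $\alpha\in\Delta$ we have $s_\alpha\sigma=\sigma\cdot a_\alpha$ for a constant $a_\alpha$, which lies in $A$ since both sections are real. Near $\tb_\alpha$ write $\sigma=\sigma_\alpha\cdot u_\alpha$, where $\sigma_\alpha$ is induced by a weak lift, and put $w_\alpha=u_\alpha(\tb_\alpha)$. Evaluating at $\tb_\alpha$ gives:
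\[ a_\alpha=s_\alpha(w_\alpha)\,w_\alpha^{-1},\qquad\text{hence}\qquad\alpha(a_\alpha)=\alpha(w_\alpha)^{-2}. \]
So $|\alpha(w_\alpha)|=1$. As the simple roots are linearly independent, there is an $a\in A$ with $\alpha(a)=\alpha(w_\alpha)$ for all $\alpha$. Replace $\sigma$ by $\sigma\cdot a^{-1}$. Now $w_\alpha\in\ker\alpha$, so $a_\alpha=1$ and $u_\alpha$ is $s_\alpha$-equivariant. By Lemma \ref{weakaut}$b$, $\sigma$ is $\alpha$-regular for all $\alpha$. By Lemma \ref{hartogs} it defines an equivariant isomorphism $\Phi:X\to X'$. This is real, covers $\phi$, preserves the momentum maps and commutes with the dilations. It maps a point of $Y$ into $Y'$, so it maps $S$ onto $S'$.

It remains to show that $\eta:=\Phi^*\omega'-\omega$ vanishes. This form is basic, since $\Phi$ preserves $J$, and it has weight two. So it is given by a constant two-form on $V$ whose kernel contains $\h\cdot V$. On the other hand, as $\phi$ is Poisson, $\eta$ vanishes on $\ker dJ$ at the points over $B$. The subspace $V^\h$ lies in $\ker dJ$ at every point of $W$, and $V=V^\h\oplus\h\cdot V$. Hence $\eta=0$.
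\end{proof}

\section{The lifting theorem}
In this part we prove our main result.

\begin{thm}\label{main}
Let $G$ be a compact connected Lie group, let $S$ and $S'$ be convex Hamiltonian $G$-spaces and let $\phi:\uS\to\uS'$ be an isomorphism of transverse momentum maps. The following are equivalent.
\begin{itemize}
\item[a)] $\phi$ lifts to an isomorphism of Hamiltonian $G$-spaces $S\to S'$.
\item[b)] $\phi$ lifts over the principal stratum.
\item[c)] $L_0=L_0'$, and $\hol_\xi(\phi)$ vanishes for all $\xi$ in a dense subset of $P^\circ$.
\end{itemize}
\end{thm}

By Lemma \ref{hollemma}, only the implication from $b$ to $a$ remains. Section \ref{autsec} determines the ambiguity in the local lifts. Section \ref{poincaresec} provides the analysis needed to make $\phi$ homogeneous. We prove the theorem in Section \ref{mainproof} and derive its consequences in Section \ref{consequences}.

\subsection{The sheaf of automorphisms}\label{autsec}
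For $p\in\uS$, let $\Gamma_p$ and $\Delta_p$ be the reflection group and the simple roots of the model at $p$. The group $\Gamma_p$ acts on $\a$, fixing $\psi(p)$. Among the germs at $\psi(p)$ of smooth functions $h$ on $P^\circ$, we consider two subgroups:
\begin{itemize}
\item $\cC_p$, of those for which $h\circ\psi$ extends smoothly to a neighbourhood of $p$;
\item $\cK_p$, of those for which $e^h$ extends to an automorphism over a neighbourhood of $p$.
\end{itemize}
By (\ref{conn}), $\cC_p$ is the space of germs of Casimirs at $p$. By Lemma \ref{hollemma}, each germ of automorphisms that induces the identity on $\uS$ is some $e^h$ with $h\in\cK_p$.

\subsubsection{Casimirs}
The following is due to Knop \cite{Kn97}. We include a short proof.

\begin{prop}\label{casimirs}
For $p'$ near $p$, the group $\Gamma_{p'}$ is the stabilizer of $\psi(p')$ in $\Gamma_p$. The space $\cC_p$ consists of the smooth functions of the basic invariants of $\Gamma_p$.
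\end{prop}
\begin{proof}
We work in the model at $p$. Let $h\circ\psi$ be a Casimir near $p'$. In the model at $p'$, the homogeneous components of its Taylor series are Casimirs. So this series is a power series in the $\Gamma_{p'}$-invariants. By openness and homogeneity, each $\xi\in P$ near $\psi(p')$ is the image of a point at distance $O(|\xi-\psi(p')|^{1/2})$ from $p'$. Hence the series is the asymptotic expansion of $h$ at $\psi(p')$.

Apply this to the $c_i$. Let $R$ and $R'$ be the completed local rings of $\a^\C/\Gamma_p$ and $\a^\C/\Gamma_{p'}$ at $\psi(p')$. We obtain inclusions $R\subset R'\subset\widehat\cO_{Q,p'}$, with $R'$ finite over $R$. By Theorem \ref{KL}$c$ for the two models, $\widehat\cO_{Q,p'}$ is faithfully flat over $R'$ and has reduced fiber over $R$. So $R'/\mathfrak{m}_RR'$ is reduced, hence equal to $\C$, and $R=R'$. This proves the first claim.

It follows that the Taylor series at any $p'$ of a Casimir on a convex neighbourhood of $p$ is a power series in $c$, which depends only on $c(p')$. Since $\psi$ is open, $c$ is semiproper on this neighbourhood, and its image is locally semi-algebraic. For such analytic maps, a smooth function that is formally composite along each fiber is composite \cite{BM}. This proves the second claim.
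\end{proof}

\subsubsection{Linearization}
A smooth function $f$ on a model has \textbf{order} at least $j$ if $f\circ\delta_t=O(t^j)$ as $t\to0$. Part $b$ of the next lemma is the usual linearization of Euler-like vector fields \cite{BLM}.

\begin{lemma}\label{linearize}\leavevmode
\begin{itemize}
\item[a)] Let $\phi$ be a germ of isomorphisms between two models, or between their transverse momentum maps, that preserves the origins. Then $\phi^*E'-E$ raises the order of functions.
\item[b)] Let $f$ be an invariant function of order at least three. The time-one flow $\chi$ of the time-dependent Hamiltonian $t^{-3}f\circ\delta_t$ satisfies $\chi^*(E+v_f)=E$ near the origin.
\end{itemize}
\end{lemma}
\begin{proof}
The pull-back of $d^2:=|\beta|^2+|z|^2$ is smooth, non-negative and zero at the origin, so it is $O(d^2)$. By symmetry, $\phi$ preserves $d$ up to bounded factors. It also preserves $|J|$, and $|J|^2+d^4$ is comparable to $|\beta|^2+|z|^4$ near the origin. A function has order at least $j$ precisely when it is $O((|\beta|^2+|z|^4)^{j/4})$. So $\phi^*$ preserves the filtration by order. As $E$ and $E'$ both act by $j$ on the graded piece of order $j$, part $a$ follows.

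For part $b$, put $f_t=t^{-2}f\circ\delta_t$ and $E_t=E+v_{f_t}=\delta_t^*(E+v_f)$. Then $t\,\partial_tE_t=[E,E_t]=[E_t,v_{f_t}]$. The vector field $t^{-1}v_{f_t}$ is smooth for $t\in[0,1]$ and vanishes on the central orbit. Its flow $\chi_t$ satisfies $\partial_t(\chi_t^*E_t)=0$. Since $E_0=E$, we are done.
\end{proof}

\subsubsection{Automorphisms}
The next two results extend those of \cite{Kn11} to arbitrary complexity.

\begin{prop}\label{auts}
There are integers $n_\alpha\in\{1,2\}$, for $\alpha\in\Delta_p$, such that:
\[ \cK_p=\cC_p+\{\lambda\in\Lie(A)\mid n_\alpha\lambda(\alpha)\in\Z\text{ for all }\alpha\in\Delta_p\}. \]
For $p'$ near $p$, the set $\Delta_{p'}$ consists of the $\alpha\in\Delta_p$ whose wall contains $\psi(p')$, with the same integers $n_\alpha$.
\end{prop}
\begin{proof}
We work in the model at $p$. Clearly $\cC_p\subset\cK_p$. Let $\Psi=e^h$ with $h\in\cK_p$. The vector field $\Psi^*E-E$ is invariant, symplectic, and tangent to both the orbits and the fibers of $J$. So it equals $v_f$ for a Casimir $f$, which by Lemma \ref{linearize}$a$ can be taken of order at least three. Flows of Casimirs commute, so the map $\chi$ of Lemma \ref{linearize}$b$ is $e^{h_0}$ for some $h_0\in\cC_p$. Now $\Psi\chi$ commutes with the dilations. Hence it is algebraic, and it defines a section of $I^\C$ for $\phi=\mathrm{id}$. That is, it is a constant $a=\exp\lambda\in A$.

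It remains to decide which constants extend. The $\alpha$-regular constants form a group that contains $\ker\alpha$. They are fixed by $s_\alpha$, so they satisfy $\alpha(a)^2=1$. This group is therefore $\ker(\alpha^{n_\alpha})$, with $n_\alpha\in\{1,2\}$. By Lemma \ref{hartogs}, $a$ extends if and only if it lies in all of these groups. This proves the first claim.

The description of $\Delta_{p'}$ follows from Proposition \ref{casimirs}. Given $\alpha\in\Delta_{p'}$, choose $a\in A$ on which $\alpha$ takes the value $-1$ and the other elements of $\Delta_p$ take the value $1$. We have to show that $a$ extends near $p$ if and only if it extends near $p'$. If it extends near $p$, then by homogeneity it does so on the whole model. Conversely, suppose that it extends near $p'$. Then it is fixed by $s_\alpha$, hence by $\Gamma_p$, and it defines a birational automorphism of $X$. This and its inverse are smooth near the real orbit over $p'$. A rational function that is smooth near a real point is regular there, as one sees from Taylor series. So both are regular over the point $p'\in D_\alpha$. As $a$ is regular for the other simple roots, Lemma \ref{hartogs} shows that it extends.
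\end{proof}

\begin{cor}\label{vanishing}
If $S$ is convex, then $\cC_p$ and $\cK_p$ depend only on $\psi(p)$. They are the stalks of sheaves $\cC$ and $\cK$ on $P$, and $H^1(P,\cK)=0$.
\end{cor}
\begin{proof}
By Propositions \ref{casimirs} and \ref{auts}, the data $\Gamma_p$, $\Delta_p$ and $n_\alpha$ are locally constant along the connected fibers of $\psi$. As $\psi$ is open, we obtain sheaves. Let $\Pi_\alpha\subset\a$ be the wall of a simple root $\alpha$ at some point. The set of points of $P\cap\Pi_\alpha$ at which $\alpha$ is a simple root, with given $n_\alpha$, is open and closed in the convex set $P\cap\Pi_\alpha$. So it is all of it. Therefore, $h+\lambda\mapsto(n_\alpha\lambda(\alpha))_\alpha$ defines an exact sequence:
\[ 0\to\cC\to\cK\to\bigoplus_\alpha\Z_{P\cap\Pi_\alpha}\to0, \]
in which the sum is locally finite. The sheaf $\cC$ is fine, and each $P\cap\Pi_\alpha$ is convex and closed in $P$. Hence $H^1(P,\cK)=0$.
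\end{proof}

\subsection{A Poincar\'e lemma on the orbit space}\label{poincaresec}
Let $U\subset\uS$ be open. An \textbf{admissible vector field} on $U$ is a vector field $\vartheta$ on $U\cap B$ such that:
\begin{itemize}
\item $\vartheta$ is tangent to the symplectic leaves and is Hamiltonian on each of them,
\item $\vartheta(f)$ extends smoothly to $U$ for each $f\in C^\infty(U)$.
\end{itemize}
It is a Poisson derivation that kills all Casimirs. In a model, by Schwarz's theorem \cite{Sc75} it is enough to check the second condition on generators $f_i$ of the invariant polynomials. The functions $\vartheta(f_i)$ make the admissible vector fields into a Fr\'echet space.

\begin{thm}\label{poincare}
Near each point, an admissible vector field is the Hamiltonian vector field of a smooth function on $\uS$.
\end{thm}

We first prove the algebraic version.

\begin{lemma}\label{algpoincare}
For a model, each Poisson derivation $\vartheta$ of $\C[Q]$ that kills the $c_i$ is Hamiltonian.
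\end{lemma}
\begin{proof}
For $\xi\in\a_0$, $\vartheta$ restricts to a symplectic vector field on $F_\xi$. By Lemma \ref{genericlemma} and the algebraic de Rham theorem it has a regular Hamiltonian there, which extends to the normal variety $Q_\xi$. As $\C$ is uncountable, for a Zariski dense set of $\xi$ these Hamiltonians are restrictions of polynomials of bounded degree. Being graded and flat, $\C[Q]$ is free over $\C[\c]$. So we have a finite linear system over $\C[\c]$ that is solvable at a dense set of points, and hence over $\C(\c)$. Thus $q\,\vartheta=v_g$ for some $g\in\C[Q]$ and some non-zero $q\in\C[\c]$.

Let $q_1$ be an irreducible factor of $q$, with zero sets $Z\subset\c$ and $D\subset Q$. Then $v_g$ vanishes on $D$. By the second claim of Lemma \ref{divisors} (for $S'=S$), $g$ is constant on the general fibers of $D\to Z$. So $g\vert_D$ is the pull-back of a rational function on $Z$, which is regular by faithful flatness. Hence $g=g_0+q_1g_1$ with $g_0\in\C[\c]$, and $(q/q_1)\vartheta=v_{g_1}$. We conclude by induction on the degree of $q$.
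\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
We work at the origin of a model, and use induction on the codimension of the stratum $\Sigma$ through the origin. So, the theorem may be assumed at all points outside $\Sigma$.

\emph{Step 1: reduction to $V^H=0$.} Let $z_i$ be linear coordinates on $V^H$. Since $\vartheta$ is Poisson, the equations $v_f(z_i)=\vartheta(z_i)$ are compatible, and they are solved by the Poincar\'e lemma with parameters. After subtracting $v_f$, the vector field $\vartheta$ kills the $z_i$ and so commutes with the $v_{z_i}$. Hence it comes from the model obtained by splitting off $V^H$. We may thus assume that $\Sigma=(\h^0)^G$. Write $W=\Sigma\oplus W_1$, with $y\in\Sigma$ the first component. The coordinates of $y$ are Casimirs. The bracket does not depend on $y$, because translation by $y$ is a Poisson automorphism of $\g^*\times V$. If $W_1=0$, then $\vartheta=0$ and we are done.

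\emph{Step 2: the Taylor series.} Expand $\vartheta$ along $\Sigma$ as $\sum_j\vartheta^{(j)}(y)$, where $\vartheta^{(j)}(y)$ is a Poisson derivation of $\R[W_1]^H$ of weight $j$ that kills the Casimirs. By Lemma \ref{algpoincare} it has a Hamiltonian in $\R[W_1]^H$ of weight $j+2$. This can be chosen smoothly in $y$, since the spaces involved are finite-dimensional. By Borel's lemma, we may subtract a Hamiltonian vector field and assume that $\vartheta$ is flat along $\Sigma$.

\emph{Step 3: solving on a shell.} Put $\rho=\max(|\psi-y|,|z|^2)$. This is a proper function on $W_1$ of weight two. After a dilation, $\vartheta$ is defined on $\{\rho<8,\ |y|<2\}$. Consider the shells:
\begin{align*}
O&=\{\tfrac18<\rho<8,\ |y|<2\}, & K&=\{\tfrac14\le\rho\le4,\ |y|\le1\},\\
O'&=\{\tfrac14<\rho<2,\ |y|<1\}, & K'&=\{\tfrac13\le\rho\le\tfrac32,\ |y|\le\tfrac12\}.
\end{align*}
By (\ref{interval}), $\psi$ has connected fibers on each of them. We claim:
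\begin{itemize}
\item[(A)] each admissible vector field on $O$ equals $v_f$ on $K$, for some $f\in C^\infty(O)$;
\item[(B)] each Casimir on $O'$ equals $F\circ c$ on $K'$, for some $F\in C^\infty(\R^r)$.
\end{itemize}
Using partitions of unity pulled back by $c$, it is enough to prove both near a single fiber of $\psi$ in $K$ or $K'$. Then (B) follows from (\ref{conn}) and Proposition \ref{casimirs}.

For (A), fix $\xi\in\psi(K)$. By induction, there is a Hamiltonian $f_p$ near each point $p$ of $K_\xi:=K\cap\psi^{-1}(\xi)$. Fix $p_0\in K_\xi$. For $\xi'\in P^\circ$ near $\xi$, the leaf $O\cap B_{\xi'}$ is connected by (\ref{conn}). On it, take the Hamiltonian that agrees with $f_{p_0}$ on a small convex neighbourhood of $p_0$. Together these define a function $f$. Near each $p\in K_\xi$ we have $f=f_p+h_p\circ\psi$, for a germ $h_p$ at $\xi$ of functions on $P^\circ$. For $p'\in K_\xi$ near $p$, the function $f_{p'}-f_p$ is a Casimir, so $h_p-h_{p'}\in\cC_\xi$. As $K_\xi$ is connected and $h_{p_0}=0$, all $h_p$ lie in $\cC_\xi$. So $f$ extends smoothly to a neighbourhood of $K_\xi$, which proves (A).

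\emph{Step 4: the flat part.} Call a sequence $(x_j)$ in a Fr\'echet space \emph{rapid} if $2^{jN}x_j\to0$ for every $N$. Rapid sequences lift along continuous linear surjections of Fr\'echet spaces, by the open mapping theorem and a diagonal argument.

Let $\epsilon$ be the dilation of $W_1$ alone that halves $\rho$. It multiplies the bracket by a constant. Let $\vartheta_j$ be the multiple of $(\epsilon^j)^*\vartheta$ for which $\vartheta=v_f$ is equivalent to $\vartheta_j=v_{f\circ\epsilon^j}$. Since $\vartheta$ is flat, the sequence $(\vartheta_j)$ is rapid on $O$. Claim (A) says that the space of pairs $(\vartheta,f)$ with $\vartheta=v_f$ on $K$ surjects onto the admissible vector fields on $O$. So there is a rapid sequence $f_j\in C^\infty(O)$ with $\vartheta_j=v_{f_j}$ on $K$.

The functions $f_j-f_{j+1}\circ\epsilon^{-1}$ form a rapid sequence of Casimirs on $O'$. In the same way, by (B) they equal $F_j\circ c$ on $K'$, for a rapid sequence $(F_j)$. We may take the $F_j$ to be supported in a fixed compact set. Then the Casimirs $h_j:=F_j\circ c\circ\epsilon^{-j}$ form a rapid sequence in $C^\infty(W)$. Now define:
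\[ f:=f_j\circ\epsilon^{-j}-\sum_{i\ge j}h_i\qquad\text{on}\quad\{\tfrac23\,2^{-j}<\rho<\tfrac32\,2^{-j},\ |y|<\tfrac12\}. \]
Only consecutive shells overlap, the overlap lies in $\epsilon^j(K')$, and there the two definitions agree. The sequence $(f\circ\epsilon^j)$ is rapid. So $f$ extends by zero to a smooth function across $\Sigma$, and $v_f=\vartheta$.
\end{proof}

\subsection{The proof}\label{mainproof}
We start with the local statement.

\begin{prop}\label{local}
If $\phi$ has a lift $\Phi_0$ over the principal stratum, then it has a lift over a neighbourhood of each point $p\in\uS$.
\end{prop}
\begin{proof}
We pass to the models at $p$ and $\phi(p)$, and work in a neighbourhood of the origin that is stable under $\delta_t$ for $0<t\le1$. Put $\vartheta=\phi^*E'-E$. By Lemma \ref{linearize}$a$ it raises the order.

We claim that $\vartheta$ is admissible. Over $B$ it is the projection of $\Phi_0^*E'-E$, which is invariant, symplectic and tangent to the fibers of $J$. Contraction of this vector field with $\omega$ therefore gives a closed one-form on $B$, whose restriction to each leaf is dual to $\vartheta$. Its integral over a loop $\gamma$ in a leaf equals its integral over $\delta_t\gamma$, which is $O(t^3)$. So the integral vanishes, and the claim follows.

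By Theorem \ref{poincare}, $\vartheta=v_f$ near the origin. Since $\vartheta$ raises the order, the terms of weight at most two in the Taylor series of $f$ are Casimirs, and we may discard them. Let $\chi$ be as in Lemma \ref{linearize}$b$, with induced map $\underline\chi$ on the orbit space. Then $\phi_0:=\phi\circ\underline\chi$ intertwines $E$ with $E'$. So it extends to an isomorphism between the transverse momentum maps of the models that commutes with the dilations. Near the origin, $\Phi_0\chi$ lifts it over the principal stratum. Each loop in a leaf can be dilated into that neighbourhood, so the holonomies of $\phi_0$ vanish. By Lemma \ref{hollemma} and Theorem \ref{homog}, $\phi_0$ has a lift $\Phi_1$. Then $\Phi_1\chi^{-1}$ lifts $\phi$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_0$ be a lift over the principal stratum. For $p\in\uS$, let $\mathcal{T}_p$ be the set of germs $h$ at $\psi(p)$ of smooth functions on $P^\circ$ for which $\Phi_0e^h$ extends to a lift near $p$. By Proposition \ref{local}, and Lemma \ref{hollemma} applied to a convex neighbourhood of $p$, this is a coset of $\cK_{\psi(p)}$. If $h\in\mathcal{T}_p$, then the germs of $h$ belong to $\mathcal{T}_{p'}$ for all $p'$ near $p$. So the coset is locally constant along the connected fibers of $\psi$, and depends only on $\psi(p)$. As $\psi$ is open, these cosets form a $\cK$-torsor over $P$. By Corollary \ref{vanishing} it has a global section $h$. Then $\Phi_0e^h$ extends to a lift near every point of $\uS$. By density of $G\cdot Y$ these extensions agree on overlaps, and together they form a lift of $\phi$.
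\end{proof}

\subsection{Consequences}\label{consequences}
\subsubsection{Complete invariants}
\begin{cor}\label{complete}
Let $S$ be a compact connected Hamiltonian $G$-space.
\begin{itemize}
\item[a)] Suppose that $H_1(S;\Z)=0$ and that the isotropy groups of $S$ are connected. Then every isomorphism of transverse momentum maps $\uS\to\uS'$ lifts, provided that the principal isotropy group of $S'$ is connected.
\item[b)] If $b_1(S)=0$, then up to isomorphism only finitely many Hamiltonian $G$-spaces have the same transverse momentum map and principal isotropy group as $S$.
\end{itemize}
\end{cor}
\begin{proof}
We use Li's theorem \cite{Li} that each reduced space of $S$ has the same fundamental group as $S$. The singular values of $J:J^{-1}(P^\circ)\to P^\circ$ are images of strata, of which there are finitely many. So they lie in finitely many hyperplanes, which cut $P^\circ$ into finitely many chambers.

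In part $a$, the Lie algebra of $L_0$ is determined by $P$, so $L_0=L_0'$. For $\xi$ in a chamber, the isotropy groups at points of $J^{-1}(\xi)$ are connected and have the same Lie algebra as $L_0$. Hence $B_\xi$ is the whole reduced space and $H_1(B_\xi;\Z)=0$. Now apply Theorem \ref{main}.

In part $b$, let $\phi:\uS\to\uS'$ be given, and let $\xi$ lie in a chamber for both $S$ and $S'$. Then $\psi^{-1}(\xi)$ is a compact symplectic orbifold with $b_1=0$. So $H_1(B_\xi;\mathbb{Q})$ is spanned by the meridians of its strata of codimension two. Near a point of such a stratum, $\uS$ is the product of a manifold with $\C/\Z_n$. The same holds for $\uS'$, with the same $n$, since $n$ is determined by the ring of Taylor series. Let $f=|w|^2$, with $w$ the coordinate on $\C$. Its flow on $S$ is periodic, and over one period a flow line in $B_\xi$ runs $n$ times around the meridian. So, after one period the flow of $f$ on $S'$ acts over $B_\xi$ as the holonomy $a\in A$ of this loop. This flow fixes the points over the stratum, where $f$ is minimal. By continuity $a$ fixes them too, so $a^n=1$.

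It follows that $\hol_\xi(\phi)$ factors through the quotient of $H_1(B_\xi;\Z)$ by the $n^2$-fold meridians. This is a finite group that depends only on $S$. By Ehresmann's theorem these groups form a local system over each chamber of $S$. As the holonomy is continuous, it is locally constant there. So there are only finitely many possibilities for the holonomy of $\phi$. If $\phi':\uS\to\uS'$ and $\phi'':\uS\to\uS''$ have the same holonomy, then $\phi''\circ\phi'^{-1}$ lifts, by Theorem \ref{main}.
\end{proof}

\subsubsection{Proper symplectic groupoids}
\begin{cor}\label{groupoid}
Let $S$ and $S'$ be Hamiltonian spaces of a proper symplectic groupoid with connected isotropy groups. If an isomorphism of their transverse momentum maps lifts over the principal stratum, then it lifts near every point of $\uS$.
\end{cor}
\begin{proof}
Near a leaf with isotropy group $G$, the groupoid is symplectically Morita equivalent to the restriction of $T^*G\rightrightarrows\g^*$ to a neighbourhood of the origin. The induced equivalence between the categories of Hamiltonian spaces preserves the transverse momentum maps, the Poisson brackets and the canonical Hamiltonian stratifications \cite[\S1.4, \S1.5, \S2.4]{Mo}. So this follows from Proposition \ref{local}.
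\end{proof}

\begin{thebibliography}{LMTW}
\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Composite differentiable functions}, Ann. of Math. 116 (1982).
\bibitem[BLM]{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).
\bibitem[Ch]{Ch} R. Chiang, \emph{Complexity one Hamiltonian $SU(2)$ and $SO(3)$ actions}, Amer. J. Math. 127 (2005).
\bibitem[De]{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988).
\bibitem[DG]{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002).
\bibitem[HS]{HS} A. Haefliger and \'E. Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. 9 (1991).
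\bibitem[KT]{KT} Y. Karshon and S. Tolman, \emph{Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. 18 (2014).
\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer (1979).
\bibitem[Kn90]{Kn90} F. Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990).
\bibitem[Kn96]{Kn96} F. Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Kn97]{Kn97} F. Knop, \emph{Weyl groups of Hamiltonian manifolds, I}, arXiv:dg-ga/9712010.
\bibitem[Kn02]{Kn02} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory 12 (2002).
\bibitem[Kn11]{Kn11} F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011).
\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
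\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology 37 (1998).
\bibitem[Li]{Li} H. Li, \emph{The fundamental group of symplectic manifolds with Hamiltonian Lie group actions}, J. Symplectic Geom. 4 (2006).
\bibitem[Lo1]{Lo1} I. Losev, \emph{Algebraic Hamiltonian actions}, Math. Z. 263 (2009).
\bibitem[Lo2]{Lo2} I. Losev, \emph{On fibers of algebraic invariant moment maps}, Transform. Groups 14 (2009).
\bibitem[Lo3]{Lo3} I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009).
\bibitem[LR]{LR} D. Luna and R. Richardson, \emph{A generalization of the Chevalley restriction theorem}, Duke Math. J. 46 (1979).
\bibitem[Mo]{Mo} M. Mol, \emph{Stratification of the transverse momentum map}, arXiv preprint (2021).
\bibitem[Sc75]{Sc75} G. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975).
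\bibitem[Sc80]{Sc80} G. Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES 51 (1980).
\bibitem[Sc14]{Sc14} G. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. London Math. Soc. 89 (2014).
\bibitem[Sj]{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995).
\bibitem[SL]{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).
\bibitem[So]{So} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963).
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
\end{thebibliography}

\end{document}
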